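\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\di}{{\rm d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sab}{S^\alpha_\beta}
\newcommand{\Sig}{\Sigma^\beta_\alpha}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Euclidean reconstruction of infrared singular quantum fields by deformation of contours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of Smirnov's Euclidean reconstruction theorem for indefinite metric fields whose Wightman functions are analytic functionals in momentum space. The generalized spectral condition is derived from an explicit integral formula for the required extension of a functional. This formula replaces H\"ormander's $L^2$-estimates, the decomposition and kernel theorems, and the Paley--Wiener--Schwartz isomorphism. One argument covers all the classes of fields in the theorem, including those with arbitrary infrared singularity.
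\end{abstract}

\section{Introduction}

The Osterwalder--Schrader theorem~\cite{OS} characterizes the Schwinger functions of tempered Wightman fields. Fields in covariant gauges need not be tempered. Their Wightman functions may grow so fast at large distances that the Fourier transforms act only on entire test functions. Such functionals have no support, and carrier cones~\cite{Sol1,Sol2} take its place. Smirnov stated the spectral condition in terms of \emph{strong} carrier cones and proved that the resulting Wightman axioms are equivalent to four conditions on the Schwinger functions (\cite[Theorem~5]{Sm}, Theorem~\ref{main} below). His result holds in the Gelfand--Shilov classes $S^{\prime\beta}_\alpha$ with $0\le\alpha<1$ and $\beta>1$, in every space-time dimension $d\ge2$. For $\alpha=0$, the growth at infinity is unrestricted. We give a new proof in the same generality.

The hard step is to recover the spectral condition. The Euclidean data yield a functional carried by the set where all energies are nonnegative, and Lorentz invariance gives the same in every frame. For a tempered distribution, it would remain to intersect these sets. In~\cite{Sm}, the intersection is justified by a decomposition theorem for test functions, which for $\alpha=0$ requires plurisubharmonic weights and H\"ormander's $L^2$-estimates. The rest of that proof uses topological tensor products, together with Soloviev's density, nuclearity, kernel, and Paley--Wiener--Schwartz theorems~\cite{Sol2}. Several ingredients were simplified later: density and decomposition in~\cite{SmLoc}, and kernel theorems in~\cite{SmSol,SmTens}. A parallel theory for the spaces $S^\beta$ is developed in~\cite{Sol3}. The localization arguments of~\cite{SmLoc,Sol3} still rely on the $L^2$-estimates, and we know of no other proof of the reconstruction theorem itself.

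We use none of these results. Instead, we write a test function as an integral of shifted and modulated copies $g_{w,\zeta}$ of one fixed function $g$, over a contour adapted to its growth. If a functional $u$ is carried by several half-spaces, then $u(g_{w,\zeta})$ continues in $\zeta$ along each inner normal, and therefore to the tube over their convex hull. Inserting this continuation in the integral extends $u$, and Stokes' theorem shows that the result does not depend on the contour. The same integral gives the two uniqueness statements needed in the proof.

The tools have classical sources. Formula~(\ref{rep}) is a weighted reproducing formula of Berndtsson--Andersson type~\cite{BA}. Such formulas were applied to Fourier--Laplace transforms in~\cite{BP}, and the deformation argument is that of Sj\"ostrand's good contours~\cite{Sj}. The function $u(g_{w,\zeta})$ is a short-time Fourier transform, cf.~\cite{GZ}. Lemma~\ref{tube} is a form of the Malgrange--Zerner flat tube theorem, which already appears in the second paper of~\cite{OS}. We prove it by Baouendi--Treves approximation~\cite{BT} and analytic discs, cf.~\cite{Bog,Hou}. The reduction to half-spaces and the estimate of exponentials in Lemma~\ref{lap} come from~\cite{Sol2}. The outline of Sec.~\ref{s4}, including the use of infinitesimal generators, follows~\cite{OS,Sm}. Our contribution is the extension formula~(\ref{ext}) and the reduction of the reconstruction theorem to~(\ref{rep}) and~(\ref{ext}).

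Sec.~\ref{s2} contains the extension theorem. Sec.~\ref{s3} treats the Laplace transformation, and Sec.~\ref{s4} proves the reconstruction theorem. Sec.~\ref{s5} comments on the scope of the method. Two standard facts, on flat test functions and on the relation between locality and symmetry, are proved in Appendices~A and~B to keep the paper self-contained.

\section{Strong carrier cones}\label{s2}

Throughout, $0\le\alpha<1$, $\beta>1$, and $\gamma=1/(1-\alpha)$. We write $w=p+iq$, $\zeta=\xi+i\eta$, and $w\cdot\zeta=\sum w_j\zeta_j$. Norms of vectors are Euclidean, $\delta_U$ is the distance to a set $U$, and $U^*=\{\eta: p\cdot\eta\ge0\text{ for all }p\in U\}$. The constant $C$ may change from line to line. Put $\omega(t)=t^{1/\alpha}$; for $\alpha=0$ this means $\omega(t)=0$ if $t\le1$ and $\omega(t)=\infty$ if $t>1$. For $s,t,\sigma>0$,
\begin{equation}\label{elem}
st\le s^\gamma+\omega(t),\qquad
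\inf_{m=0,1,\dots} m!^{\sigma}t^{-m}\le 2^\sigma\exp(-\sigma t^{1/\sigma}/2).
\end{equation}
The first is Young's inequality, and the second follows from $e^{t/2}\le2\sup_m t^m/m!$.

The space $S^\beta_\alpha(\R^k)$ is the inductive limit, as $A\to\infty$, of the Banach spaces of smooth functions with the norms
\[
|||f|||_A=\sup_{x,\lambda}|\partial^\lambda f(x)|\,e^{\omega(|x|/A)}A^{-|\lambda|}|\lambda|!^{-\beta}.
\]
For $\alpha=0$, a finite norm forces $f$ to vanish for $|x|>A$.

\begin{defin}
For a nonempty cone $U\subset\R^k$, the space $\Sab(U)$ is the inductive limit, as $A\to\infty$, of the Banach spaces of entire functions on $\C^k$ with the norms
\[
\|h\|_{U,A}=\sup_w|h(w)|\exp\bigl(|p/A|^{1/\beta}-|Aq|^\gamma-\delta_U(Ap)^\gamma\bigr).
\]
\end{defin}

These are the spaces of~\cite{Sm}, described by equivalent systems of norms. From~\cite{GS} we take two facts: the Fourier transformation is a topological isomorphism of $S^\beta_\alpha(\R^k)$ onto $\Sab(\R^k)$, and $S^\beta_0$ contains nonnegative bump functions with arbitrarily small supports, hence also partitions of unity. The space $\Sab(U)$ grows when $U$ shrinks. Multiplication by a coordinate is continuous on it, and so is differentiation, by Cauchy's inequalities. A prime denotes the continuous dual.

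\begin{remark}\label{fam}
Let $h_t(w)$ be continuous in $(t,w)$ and entire in $w$, with $\|h_t\|_{U,A}$ locally bounded in $t$. Then $t\mapsto h_t$ is continuous in the norm $\|\cdot\|_{U,2A}$, because the ratio of the two weights tends to zero at infinity. For $u\in S^{\prime\alpha}_\beta(U)$, it follows that $u(h_t)$ is continuous, and that $u$ commutes with $\int\di t$ when $\int\|h_t\|_{U,A}\,\di t<\infty$. By Morera's theorem, $u(h_t)$ is analytic in $t$ if $h_t(w)$ is. It also follows that one-parameter groups of linear transformations act differentiably on $\Sab(\R^k)$, and hence on $S^\beta_\alpha(\R^k)$.
\end{remark}

\begin{defin}[\cite{Sm}]
Let $K_j\subset\R^{k_j}$, $1\le j\le n$, be closed cones. Let $s^\alpha_\beta(K_1,\dots,K_n)$ be the inductive limit of the spaces $\Sab(U_1\times\dots\times U_n)$ over all cones $U_j\supset K_j$ with $U_j\setminus\{0\}$ open. A functional on $\Sab(\R^{k_1+\dots+k_n})$ has the \emph{strong carrier cone} $K_1\times\dots\times K_n$ if it extends continuously to this space.
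\end{defin}

Put $H_v=\{p:p\cdot v\ge0\}$. We say that a finite set $F\subset\R^k$ \emph{controls} a cone $U$ if
\[
\delta_U(p)\le C\sum\nolimits_{v\in F}\max(0,-p\cdot v),\qquad p\in\R^k.
\]
For example, the empty set controls $\R^k$.

\begin{theorem}\label{extension}
Let $\Gamma$ be a nonempty set of unit vectors lying in the interior of a half-space $H_e$, $e\ne0$. Suppose that $u\in S^{\prime\alpha}_\beta(\R^k)$ extends continuously to $\Sab(H_v)$ for every $v\in\Gamma$. Consider all spaces $\Sab(U)$ with $U$ controlled by a finite subset of $\Gamma$. Then $u$ has an extension $\tilde u$ to their union that is linear and continuous on each of them.
\end{theorem}

The proof rests on three lemmas. A function on a closed subset of a complex vector space is called \emph{approximable} if a sequence of entire functions converges to it uniformly on compact subsets. A \emph{contour} in a closed convex set $T\subset\C^k$ is a smooth map $Z:\C^k\to T$ with polynomially bounded first derivatives. For a function $\Phi(w,\zeta)$ on $\C^k\times T$, put
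\[
\int_Z\Phi=\Bigl(\frac i\pi\Bigr)^k\int_{\C^k}\Phi(w,Z(w))\,\det\frac{\partial Z}{\partial\bar w}\;\di p\,\di q.
\]

\begin{lemma}\label{stokes}
Let $\Phi$ be approximable on $\C^k\times T$, let $Z_0,Z_1$ be contours in $T$, and let $Z_t=(1-t)Z_0+tZ_1$. If $\Phi(w,Z_t(w))$ decreases faster than any power of $|w|$, uniformly in $t\in[0,1]$, then $\int_{Z_0}\Phi=\int_{Z_1}\Phi$.
\end{lemma}

\begin{proof}
Up to a constant factor, $\int_Z\Phi$ is the integral of the form $\Phi\,\di^k\zeta\wedge\di^kw$ over the graph of $Z$. For entire $\Phi$, this is a holomorphic form of top degree on $\C^{2k}$, so it is closed. Its pullback by $(t,w)\mapsto(w,Z_t(w))$ therefore has zero integral over the boundary of $[0,1]\times\{|w|\le R\}$. By uniform convergence, the same holds for approximable $\Phi$. The contribution of $|w|=R$ vanishes as $R\to\infty$.
\end{proof}

Fix a product $g$ of $k$ functions from $S^0_\beta(\R)$, one in each variable, with $g(0)=1$. After a dilation, $|g(w)|\le C\exp(|q|-|p/A_0|^{1/\beta})$ for some $A_0$. Put
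\[
g_{w,\zeta}(z)=g(z-w)e^{iz\cdot\zeta},\qquad
m_A(w,\zeta)=\exp\Bigl(|q|+|p/A|^{1/\beta}+2\omega\bigl((1+|\zeta|)/A\bigr)\Bigr).
\]
If $\eta\in U^*$, then $|e^{iz\cdot\zeta}|\le\exp(|\zeta|\,|\im z|+|\zeta|\,\delta_U(\re z))$. Together with~(\ref{elem}) and the subadditivity of $t^{1/\beta}$, this gives
\begin{equation}\label{atom}
\|g_{w,\zeta}\|_{U,A}\le C\,m_A(w,\zeta),\qquad \eta\in U^*,\quad A\ge A_0.
\end{equation}

A contour $Z$ is \emph{admissible} for an entire function $h$ if $r(w)=-\im(w\cdot Z(w))$ is nonnegative and, for some $B,C>0$,
\begin{equation}\label{adm}
|Z(w)|\le C(1+r(w))^\alpha,\qquad
|h(w)|\le C\exp\bigl(\tfrac12r(w)-2|q|-|p/B|^{1/\beta}\bigr).
\end{equation}
The first inequality implies $2\omega((1+|Z|)/A)\le(1+r)/2$ for large $A$, also when $\alpha=0$. Since $|e^{-iw\cdot Z}|=e^{-r}$, we get
\begin{equation}\label{decay}
|h(w)e^{-iw\cdot Z(w)}|\,m_A(w,Z(w))\le C'\exp\bigl(-|q|-\tfrac12|p/B|^{1/\beta}\bigr),
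\end{equation}
where $A\ge A_0$ and $C'$ depend only on the constants in~(\ref{adm}). For a finite set $F\subset\R^k$, put
\[
T_F=\R^k+i\sum\nolimits_{v\in F}[0,\infty)v,\qquad
X_F=\R^k+i\bigcup\nolimits_{v\in F}[0,\infty)v,
\]
with $T_\varnothing=\R^k$.

\begin{lemma}\label{repr}
{\rm(a)} If $F$ controls $U$ and $B>0$, there is a contour in $T_F$ that is admissible, with the same constants, for all $h$ with $\|h\|_{U,B}\le1$.

{\rm(b)} If $Z$ is admissible for $h$, then
\begin{equation}\label{rep}
h(z)=\int_Z h(w)\,e^{-iw\cdot\zeta}\,g_{w,\zeta}(z),\qquad z\in\C^k.
\end{equation}
If $\im Z$ takes values in $U^*$, the integral converges absolutely in some norm $\|\cdot\|_{U,A}$.
\end{lemma}

\begin{proof}
(a) Take a smooth function $\theta$ with $\theta(t)=0$ for $t\le0$, $0\le\theta\le1$ on $[0,1]$, and $\theta(t)=t^{\gamma-1}$ for $t\ge1$. Since $\gamma-1=\gamma\alpha$,
\[
t\theta(t)\ge0,\qquad \max(0,t)^\gamma\le1+t\theta(t),\qquad \theta(t)\le(1+t\theta(t))^\alpha.
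\]
Let $F_0$ consist of the coordinate unit vectors and their negatives, and set
\[
Z(w)=M\sum_{v\in F_0}\theta(-q\cdot v)\,v+iM\sum_{v\in F}\theta(-p\cdot v)\,v.
\]
Then $r/M$ is the sum of $t\theta(t)$ over the arguments $t$ of $\theta$ in this formula. Hence $r\ge0$, the first inequality in~(\ref{adm}) holds, and $|q|^\gamma+\delta_U(p)^\gamma\le C(1+r/M)$ with $C$ independent of $M$. As $\gamma\ge1$, the second inequality in~(\ref{adm}) follows for large $M$.

(b) The last assertion follows from~(\ref{atom}) and~(\ref{decay}). Now fix $z$. The integrand is
\[
\Phi(w,\zeta)=h(w)g(z-w)e^{i(z-w)\cdot\zeta}.
\]
It decreases rapidly along $Z$, by the same two estimates with $U=\{0\}$. By~(\ref{adm}), $h$ has finite order. So for a large integer $N$, the function $\Phi$ also decreases rapidly along
\[
Z_1(w)=-i|w-z|^{2N}(\bar w-\bar z),
\]
where the exponential equals $\exp(-|w-z|^{2N+2})$. Since $\log|\Phi|$ is affine in $\zeta$, the decrease is uniform on the segments between the two contours. By Lemma~\ref{stokes}, we may replace $Z$ with $Z_1$. We have $\det(\partial Z_1/\partial\bar w)=(-i)^k(N+1)|w-z|^{2Nk}$. Thus $\int_{Z_1}\Phi$ is the integral of the entire function $h(w)g(z-w)$ against
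\[
\pi^{-k}(N+1)|w-z|^{2Nk}\exp(-|w-z|^{2N+2}),
\]
a radial density of total mass one centered at $z$. By the mean value property, it equals $h(z)g(0)=h(z)$.
\end{proof}

\begin{lemma}\label{tube}
Let $F$ be a nonempty finite subset of $\Gamma$. Let $G(w,\zeta)$ be continuous on $\C^k\times X_F$ and entire in $w$, and let $G(w,\xi+\lambda v)$ be analytic for $\im\lambda>0$ whenever $\xi\in\R^k$ and $v\in F$. Then $G$ has a unique approximable extension to $\C^k\times T_F$. With $c\ge1$ depending only on $F$, this extension satisfies
\begin{equation}\label{max}
|G(w,\zeta)|\le\sup\{|G(w,\zeta')|:\zeta'\in X_F,\ |\zeta'|\le c|\zeta|\}.
\end{equation}
\end{lemma}

\begin{proof}
On the unit circle, choose smooth nonnegative functions with mean one and disjoint supports, one for each $v\in F$. They are the boundary values of $\im\varphi_v$, where $\varphi_v$ is analytic in the disc, continuous on its closure, and $\varphi_v(0)=i$. Let $\zeta=\xi+i\sum t_vv$ with $t_v\ge0$. Since $e\cdot v>0$ on $F$, we have $\sum t_v\le C|\zeta|$. The analytic disc $\lambda\mapsto\xi+\sum t_v\varphi_v(\lambda)v$ thus has center $\zeta$ and boundary in $X_F\cap\{|\zeta'|\le c|\zeta|\}$. The maximum principle gives~(\ref{max}) for entire functions, and hence for approximable ones. This proves uniqueness. It also shows that entire functions converging uniformly on compact subsets of $\C^k\times X_F$ do so on $\C^k\times T_F$.

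It remains to approximate $G$ by entire functions on the part of $\C^k\times X_F$ where $|w|,|\zeta|\le R$, for arbitrary $R$. Put
\[
G_\nu(w,\zeta)=(\nu/\pi)^{k/2}\int_{x\in\R^k,\ |x|\le3R}G(w,x)\,e^{-\nu(\zeta-x)\cdot(\zeta-x)}\,\di x.
\]
Let $\zeta=\xi+itv$. By Cauchy's theorem for a rectangle, shift each chord of the ball parallel to $v$ by $itv$. The vertical sides consist of points $x+isv$ with $|x|=3R$ and $0\le s\le t$. There the real part of the exponent is $-\nu(|\xi-x|^2-(t-s)^2)\le-3\nu R^2$. Therefore
\[
G_\nu(w,\zeta)=(\nu/\pi)^{k/2}\int_{|x|\le3R}G(w,x+itv)\,e^{-\nu|\xi-x|^2}\,\di x+O(\nu^{k/2}e^{-3\nu R^2}),
\]
which tends to $G(w,\zeta)$ uniformly as $\nu\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
For each $v\in\Gamma$, fix a continuous extension $u_v$ of $u$ to $\Sab(H_v)$ and put
\[
G(w,\zeta)=u_v(g_{w,\zeta}),\qquad \eta\in[0,\infty)v.
\]
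For real $\zeta$, all these definitions give $u(g_{w,\zeta})$. Let $F\subset\Gamma$ be finite and nonempty. By~(\ref{atom}) and Remark~\ref{fam}, $G$ satisfies the hypotheses of Lemma~\ref{tube}, and on $\C^k\times X_F$ we have
\begin{equation}\label{G}
|G(w,\zeta)|\le C_{F,A}\,m_A(w,\zeta)\quad\text{for every }A\ge A_0.
\end{equation}
Extend $G$ to $\C^k\times T_F$. By uniqueness, the extensions for different $F$ agree. The bound~(\ref{G}) persists by~(\ref{max}), because $m_{cA}(w,\zeta')\le m_A(w,\zeta)$ for $|\zeta'|\le c|\zeta|$.

If $h$ has an admissible contour $Z$ in some $T_F$, define
\begin{equation}\label{ext}
\tilde u(h)=\int_Z h(w)\,e^{-iw\cdot\zeta}\,G(w,\zeta).
\end{equation}
The integral converges by~(\ref{decay}) and~(\ref{G}). Any two such contours $Z_0,Z_1$ lie in a common $T_F$. Since $r$ is linear in $Z$ and $(1+r)^\alpha$ is concave, all $Z_t$ satisfy~(\ref{adm}) with common constants. Lemma~\ref{stokes} then shows that $\tilde u(h)$ does not depend on the contour.

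If $F$ controls $U$, then by Lemma~\ref{repr}(a) one contour serves for the whole unit ball of $\|\cdot\|_{U,B}$, and $\tilde u$ is bounded on this ball. So $\tilde u$ is linear and continuous on $\Sab(U)$. Finally, a function $h\in\Sab(\R^k)$ has an admissible contour in $T_\varnothing=\R^k$. Applying $u$ to~(\ref{rep}) gives $u(h)=\tilde u(h)$.
\end{proof}

\section{Laplace transformation}\label{s3}

\begin{defin}
For an open set $O\subset\R^k$, let $\Sig(O)$ be the closed subspace of $S^\beta_\alpha(\R^k)$ formed by the functions whose derivatives of all orders vanish on the complement $\complement O$.
\end{defin}

The space $S^\beta_\alpha$ is the inductive limit of a sequence of Banach spaces with compact embeddings. A closed subspace of such a limit is the inductive limit of its intersections with these Banach spaces~\cite[Theorem~$7'$]{Kom}. A linear functional on $\Sig(O)$ is therefore continuous if it is bounded in every norm $|||\cdot|||_A$. The next lemma is proved in Appendix~A.

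\begin{lemma}\label{flat}
{\rm(a)} For every $A$ there are $B,C$ such that all $f\in\Sig(O)$ with $|||f|||_A\le1$ satisfy
\[
|\partial^\lambda f(x)|\le CB^{|\lambda|}|\lambda|!^\beta
\exp\bigl(-\omega(|x|/B)-(B\delta_{\complement O}(x))^{-1/(\beta-1)}\bigr),\qquad x\in O.
\]
{\rm(b)} The functions with compact support in $O$ are dense in $\Sig(O)$.
\end{lemma}

Now let $k=dn$ with $d\ge2$. For $p,x\in\R^{dn}$, write $px=\sum_j(p_j^0x_j^0-\mathbf p_j\cdot\mathbf x_j)$. Let $\V_\pm\subset\R^d$ be the open light cones, and put
\[
\R^{dn}_\pm=\{x:\pm x^0_j>0,\ 1\le j\le n\},\qquad
\mathcal E_n=s^\alpha_\beta(\bar\V_+,\dots,\bar\V_+).
\]
By definition, $\Sab(\R^{dn}_+)$ is continuously embedded in $\mathcal E_n$. Let $\iota$ multiply all time components by $i$, and let $e_\zeta(w)=e^{-iw\zeta}$. For $u\in\mathcal E_n'$ and $f\in\Sig(\R^{dn}_-)$, define\footnote{Formula~(15) in the source file of~\cite{Sm} defines $\check f$ with the opposite sign of the spatial momenta. This reflection is an automorphism of $\Sab(\R^{dn}_+)$, so condition S3 below is the same for both signs.}
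\[
(\mathcal Lu)(\zeta)=(2\pi)^{-dn}u(e_\zeta),\qquad
\check f(w)=(2\pi)^{-dn}\int_{\R^{dn}_-}f(\xi)\,e_{\iota\xi}(w)\,\di\xi.
\]

\begin{lemma}\label{lap}
The function $\mathcal Lu$ is analytic in $\R^{dn}+i\V_-^n$, and for every $A>0$,
\begin{equation}\label{bound}
|(\mathcal Lu)(\iota\xi)|\le C_A\exp\bigl(\omega(|\xi|/A)+(A\min\nolimits_j|\xi^0_j|)^{-1/(\beta-1)}\bigr),\qquad \xi\in\R^{dn}_-.
\end{equation}
Moreover, $\check f\in\Sab(\R^{dn}_+)$ and
\begin{equation}\label{pair}
\int_{\R^{dn}_-}(\mathcal Lu)(\iota\xi)f(\xi)\,\di\xi=u(\check f).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $p\eta\le-\tau|p|$ on a cone $U$, where $0<\tau\le|\eta|$. Then $p\eta+\tau|p|\le2|\eta|\delta_U(p)$ for all $p$. Also $|p/A|^{1/\beta}-\tau|p|\le(A\tau)^{-1/(\beta-1)}$. As $|e_\zeta(w)|=e^{p\eta+q\xi}$, inequality~(\ref{elem}) gives
\begin{equation}\label{exp}
\|e_\zeta\|_{U,A}\le\exp\bigl(2\omega(2|\zeta|/A)+(A\tau)^{-1/(\beta-1)}\bigr).
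\end{equation}
Near any point of the tube, the supposition holds with a fixed $\tau$ and one of the product cones defining $\mathcal E_n$. So $\mathcal Lu$ is analytic by Remark~\ref{fam}. At the points $\iota\xi$ we can take $U=U_0^n$ with $U_0=\{p\in\R^d:2p^0>|p|\}\cup\{0\}$, and $\tau=\frac12\min_j|\xi_j^0|$. Since $A$ is arbitrary, this yields~(\ref{bound}). By~(\ref{exp}) and Lemma~\ref{flat}(a), the integral defining $\check f$ converges absolutely in $\|\cdot\|_{U,A}$ for large $A$, which yields~(\ref{pair}).

Put $s=|q|+\delta_{\R^{dn}_+}(p)$. For $\xi\in\R^{dn}_-$, by~(\ref{elem}),
\[
|e_{\iota\xi}(w)|\le e^{s|\xi|}\le\exp\bigl((A(s+1))^\gamma+\omega(|\xi|/A)-|\xi|\bigr).
\]
If $|||f|||_A<\infty$, integration by parts produces no boundary terms and gives
\[
|w^\lambda\check f(w)|\le CA^{|\lambda|}|\lambda|!^\beta\exp\bigl((A(s+1))^\gamma\bigr).
\]
Minimizing over $\lambda$ by~(\ref{elem}), we obtain $\check f\in\Sab(\R^{dn}_+)$.
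\end{proof}

\begin{lemma}\label{uniq}
A functional $u\in S^{\prime\alpha}_\beta(\R^{dn}_+)$ is zero if it vanishes either {\rm(a)} on $\Sab(\R^{dn})$, or {\rm(b)} on all $\check f$ with $f\in\Sig(\R^{dn}_-)$.
\end{lemma}

\begin{proof}
Let $F$ consist of the unit vectors of the $n$ positive time axes. It controls $\R^{dn}_+$ and lies in $(\R^{dn}_+)^*$. By Lemma~\ref{repr}, it suffices to show that $u(g_{w,\zeta})=0$ for all $w\in\C^{dn}$ and $\zeta\in T_F$.

(a) The function $\lambda\mapsto u(g_{w,\xi+\lambda\eta})$ is analytic in the upper half-plane and continuous up to the real axis, where it vanishes. Hence it vanishes at $\lambda=i$.

(b) Write $z=(z^0,\mathbf z)$ with $z^0\in\C^n$. Since $g$ is a product,
\[
g_{w,\zeta}(z)=\int\varphi(t)\,e^{(it-\eta^0)\cdot z^0}b(\mathbf z)\,\di t
\]
for some $\varphi\in S^\beta_0(\R^n)$ and $b\in S^0_\beta(\R^{(d-1)n})$. Locally in the domain where all $\re\tau_j<0$, the functions $h_\tau(z)=e^{\tau\cdot z^0}b(\mathbf z)$ are bounded in one of the norms of $\Sab(\R^{dn}_+)$. So $u(h_\tau)$ is analytic there. If $\psi\in S^\beta_0(\R^n)$ is supported in $(-\infty,0)^n$, then $\int\psi(\tau)h_\tau\,\di\tau$ has the form $\check f$. Thus $u(h_\tau)$ vanishes for real $\tau$, and hence identically. It follows that $u(g_{w,\zeta})=0$ when all $\eta^0_j>0$, and by continuity for all $\zeta\in T_F$.
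\end{proof}

\section{Euclidean reconstruction theorem}\label{s4}

Lorentz transformations and rotations are taken from the identity components of their groups. One-point functions are constants, and we disregard them. A translation invariant functional $w_{n+1}$ is expressed through a functional $W_n$ of the differences $\xi_j=x_j-x_{j+1}$ by $w_{n+1}(f)=W_n(\int f\,\di x_{n+1})$, the integral being taken at fixed $\xi$. We put $\hat W_n(p)=\int W_n(\xi)e^{ip\xi}\di\xi$. The Wightman axioms of~\cite{Sm} are as follows.
\begin{itemize}
\item[W1] $w_n\in S^{\prime\beta}_\alpha(\R^{dn})$.
\item[W2] $w_n$ is invariant under translations and Lorentz transformations.
\item[W3] $\bar\V_+^n$ is a strong carrier cone of $\hat W_n$.
\item[W4] $w_n$ is unchanged by the transposition of $x_j$ and $x_{j+1}$ in the region where $x_j-x_{j+1}$ is spacelike.
\end{itemize}

Assume W1--W3, let $u\in\mathcal E_n'$ extend $\hat W_n$, and put $\mathbf W_n=\mathcal Lu$. By Lemma~\ref{uniq}(a) and~(\ref{pair}), the values $\mathbf W_n(\iota\xi)$ do not depend on the choice of $u$, and they determine $\mathbf W_n$. A Lorentz transform of $u$ is another extension of $\hat W_n$, so $\mathbf W_n$ is Lorentz invariant. The analytic Wightman function
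\[
\mathbf w_n(z)=\mathbf W_{n-1}(z_1-z_2,\dots,z_{n-1}-z_n)
\]
is defined in the tube $\mathcal T=\{z:\im(z_j-z_{j+1})\in\V_-,\ 1\le j<n\}$. This tube contains $\iota x$ if $x$ is \emph{time-ordered}, that is, if $x_1^0<\dots<x_n^0$. Let $\R^{dn}_{\ne}$ be the set of configurations of $n$ distinct points. The following version of a classical fact~\cite{Jost} is proved in Appendix~B.

\begin{lemma}\label{loc}
Assume {\rm W1--W3}. Then $w_n$ satisfies {\rm W4} if and only if there is a real-analytic function $s_n$ on $\R^{dn}_{\ne}$, invariant under rotations and permutations, such that $s_n(x)=\mathbf w_n(\iota x)$ for time-ordered $x$.
\end{lemma}

For $a\ne0$, the unit vectors $e\in\R^d$ with $|e\cdot a|<c|a|$ form a set whose measure is independent of $a$ and tends to zero with $c$. Hence there is $c=c(d,n)>0$ such that every $x\in\R^{dn}_{\ne}$ can be time-ordered by a rotation and a permutation, with all time gaps at least $c\min_{l\ne m}|x_l-x_m|$ (cf.~\cite{Sm}). In particular, the function $s_n$ of Lemma~\ref{loc} is unique. It is the \emph{Schwinger function} of $w_n$. The function obtained in~\cite{Sm} from the permuted extended tube has the properties in the lemma, so the two definitions agree.

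Now assume W1--W4. The function $s_n$ is translation invariant. The bound on the time gaps and~(\ref{bound}) give, for every $A$,
\[
|s_n(x)|\le C_A\exp\bigl(\omega(|x|/A)+(A\delta_{\complement\R^{dn}_{\ne}}(x))^{-1/(\beta-1)}\bigr).
\]
By Lemma~\ref{flat}(a), $s_n$ is a continuous functional on $\Sig(\R^{dn}_{\ne})$. Let $S_n$ denote $s_{n+1}$ in the difference variables. For $f\in\Sig(\R^{dn}_-)$, formula~(\ref{pair}) reads $S_n(f)=u(\check f)$, and $|u|$ is a continuous seminorm on $\Sab(\R^{dn}_+)$. We have thus derived the Euclidean axioms of~\cite{Sm}.
\begin{itemize}
\item[S1] $s_n\in\Sigma^{\prime\beta}_\alpha(\R^{dn}_{\ne})$.
\item[S2] $s_n$ is invariant under translations and rotations.
\item[S3] For some continuous seminorm $P$ on $\Sab(\R^{dn}_+)$, all $f\in\Sig(\R^{dn}_-)$ satisfy $|S_n(f)|\le P(\check f)$.
\item[S4] $s_n$ is invariant under permutations of its arguments.
\end{itemize}

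\begin{theorem}[Smirnov]\label{main}
Let $0\le\alpha<1$, $\beta>1$, and $d\ge2$. The Schwinger functions of a sequence $w_n$ with properties {\rm W1--W4} have properties {\rm S1--S4}. Every sequence of functionals $s_n$ with properties {\rm S1--S4} arises in this way from exactly one such sequence $w_n$.
\end{theorem}

\begin{proof}
The first assertion has just been proved. Uniqueness follows from the identity $S_n(f)=u(\check f)$ and Lemma~\ref{uniq}(b). To prove existence, let $s_n$ satisfy S1--S4. By S3 and the Hahn--Banach theorem, there is $u\in S^{\prime\alpha}_\beta(\R^{dn}_+)$ with
\[
u(\check f)=S_n(f),\qquad f\in\Sig(\R^{dn}_-).
\]
Let $\hat W_n$ be the restriction of $u$ to $\Sab(\R^{dn})$. It defines a translation invariant $w_{n+1}$ satisfying W1.

\emph{Lorentz invariance.} The rotation generators
\[
Y_{\mu\nu}=\sum\nolimits_j(\xi_j^\mu\,\partial/\partial\xi_j^\nu-\xi_j^\nu\,\partial/\partial\xi_j^\mu)
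\]
preserve $\Sig(\R^{dn}_-)$, and $S_n(Y_{\mu\nu}f)=0$ by S2. Integration by parts shows that the map $f\mapsto\check f$ takes $Y_{0l}f$ to $-iX_{0l}\check f$, where
\[
X_{0l}=\sum\nolimits_j(p_j^0\,\partial/\partial p_j^l+p_j^l\,\partial/\partial p_j^0)
\]
generates a boost. The same map commutes with spatial rotations. So for every Lorentz generator $X$, the continuous functional $u\circ X$ vanishes on all $\check f$. By Lemma~\ref{uniq}(b), $u\circ X=0$, which gives W2.

\emph{Spectral condition.} Let $\Gamma$ consist of the vectors $(0,\dots,v,\dots,0)\in\R^{dn}$ with a unit vector $v\in\V_+$ in one of the $n$ places. For such $v$, there is a Lorentz transformation $\Lambda$ with $\Lambda\R^d_+=\{p\in\R^d:p\cdot v>0\}$. The half-space $H=\{p\in\R^{dn}:p_j\cdot v\ge0\}$ contains $\Lambda\R^{dn}_+$. By W2, $h\mapsto u(h\circ\Lambda)$ is therefore a continuous extension of $\hat W_n$ to $\Sab(H)$. Thus Theorem~\ref{extension} applies.

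Let $U_j\supset\bar\V_+$ be cones with $U_j\setminus\{0\}$ open. Every unit vector $p\notin U_j$ satisfies $p\cdot v<0$ for some $v\in\V_+$. By compactness, finitely many $v$ suffice, and by homogeneity they control $U_j$. Hence a finite subset of $\Gamma$ controls $U_1\times\dots\times U_n$. Theorem~\ref{extension} now gives an extension $\tilde u\in\mathcal E_n'$ of $\hat W_n$, which is W3.

\emph{Locality and identification of $s_n$.} By Lemma~\ref{uniq}(a), $\tilde u=u$ on $\Sab(\R^{dn}_+)$. Formula~(\ref{pair}) then shows, for every $n$, that $s_n$ is given by the function $\mathbf w_n(\iota x)$ on the time-ordered region. The rotated and permuted copies of this region cover $\R^{dn}_{\ne}$. By S2, S4, and a partition of unity, $s_n$ is given on test functions with compact support in $\R^{dn}_{\ne}$ by a real-analytic function invariant under rotations and permutations. By Lemma~\ref{loc}, W4 holds and this function is the Schwinger function of $w_n$. It satisfies S1 by the first assertion, so Lemma~\ref{flat}(b) shows that it equals $s_n$ on all of $\Sig(\R^{dn}_{\ne})$.
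\end{proof}

\section{Conclusion}\label{s5}

The proof is short because the Euclidean data provide extensions to the spaces over half-spaces themselves, and because the cone to be reached is an intersection of these half-spaces. The product structure of a strong carrier cone enters only through the choice of the set $F$. The case $\alpha=0$ differs from the others only in that the admissible maps $Z$ are bounded.

Apart from textbook analysis, we have quoted only the two facts from~\cite{GS} in Sec.~\ref{s2} and the property of closed subspaces from~\cite{Kom}. We have not reproved the auxiliary results of~\cite{Sm} on intersections of arbitrary strong carrier cones and on the range of the Laplace transformation, since the reconstruction theorem does not need them.

\section*{Appendix A. Proof of Lemma~\ref{flat}}

Write $\delta=\delta_{\complement O}(x)$ and $l=|\lambda|$.

(a) As in~\cite{Sm}, apply Taylor's formula at a point of $\complement O$ nearest to $x$. For every $m$,
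\[
|\partial^\lambda f(x)|\le A^{l+m}(l+m)!^\beta\frac{(k\delta)^m}{m!}
\le(2^\beta A)^l\,l!^\beta\,(2^\beta Ak\delta)^m\,m!^{\beta-1}.
\]
Minimize over $m$ by~(\ref{elem}), and take the geometric mean of the result and the bound $|\partial^\lambda f(x)|\le A^ll!^\beta e^{-\omega(|x|/A)}$.

(b) We use Ehrenpreis-type cutoffs, cf.~\cite[Sec.~1.4]{Hor}. Fix $\rho\ge0$ in $S^\beta_0$, supported in the unit ball, with integral one. Then $\|\partial^\lambda\rho\|_{L^1}\le D^{l+1}l!^\beta$ for some $D$. For $\varepsilon>0$ and a positive integer $N$, put $a=\varepsilon N^{-\beta}$. Let $\chi_N$ be the convolution of the indicator of $\{\delta\le2Na\}$ with $N$ copies of $a^{-k}\rho(x/a)$. It equals $1$ for $\delta\le Na$ and $0$ for $\delta\ge3Na$. Distribute the derivatives so that each copy receives at most $1+l/N$ of them. Using $(N+l)^l\le l!\,e^{N+l}$, we get
\[
|\partial^\lambda\chi_N|\le D^N(D/a)^l(1+l/N)^{\beta l}\le(De^\beta)^N(De^\beta/\varepsilon)^l\,l!^\beta.
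\]
On the support of $\chi_N$, the estimate in~(a) contains a factor at most $\exp(-(3B\varepsilon)^{-1/(\beta-1)}N)$. Fix $\varepsilon$ so small that this factor times $(De^\beta)^N$ tends to zero. By the Leibniz rule, $(1-\chi_N)f\to f$ in $S^\beta_\alpha$. To make the supports compact, multiply by $\psi(x/R)$, where $\psi\in S^\beta_0$ equals $1$ near the origin, and let $R\to\infty$.\qed

\section*{Appendix B. Proof of Lemma~\ref{loc}}

We adapt the classical argument~\cite{Jost}, using only a local continuation of $\mathbf w_n$. For $t\in\C^n$, let $x+t$ denote the configuration with time components $x_l^0+t_l$. For $1\le j<n$, let $\pi_j$ transpose the $j$th and $(j+1)$th points, and put
\begin{gather*}
O_j=\{x\in\R^{dn}:x_j-x_{j+1}\text{ is spacelike}\},\\
Y_j=\{y\in\R^n:y_1<\dots<y_j=y_{j+1}<\dots<y_n\}.
\end{gather*}
The set $E_j=O_j+iY_j$ is $\pi_j$-invariant and lies on the boundary of $\mathcal T$.

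\medskip
\emph{Step 1: $\mathbf w_n$ continues analytically to a neighborhood of each $E_j$.} Being analytic and Lorentz invariant, $\mathbf w_n$ is annihilated by the complex Lorentz generators. Let $z^*\in E_j$. The vector $z_j^*-z_{j+1}^*$ is real and spacelike, so some real Lorentz generator $L$ maps it into $\V_-$. Near $z^*$, the flow $e^{isL}$ moves $\im(z_j-z_{j+1})$ with velocity in the convex cone $\V_-$, while the other imaginary differences stay in $\V_-$. Hence there are $s_0>0$ and a ball $N$ about $z^*$ such that $e^{is_0L}N\subset\mathcal T$ and $e^{isL}(N\cap\mathcal T)\subset\mathcal T$ for $0\le s\le s_0$. Then $\mathbf w_n\circ e^{is_0L}$ continues $\mathbf w_n$ to $N$. These continuations agree: since $\mathcal T$ is convex, a nonempty intersection of two such balls meets $\mathcal T$. They are still annihilated by the complex generators.

\medskip
\emph{Step 2: {\rm W4} holds if and only if $\mathbf w_n=\mathbf w_n\circ\pi_j$ on $E_j$ for all $j$.} Let $u\in\mathcal E'_{n-1}$ extend $\hat W_{n-1}$. For $f\in S^\beta_0(\R^{dn})$, put $\Psi_f(t)=u(h_t)$, where
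\[
h_t(p)=(2\pi)^{-d(n-1)}e^{-i\sum_lp_l^0(t_l-t_{l+1})}\int f(x)\,e^{-i\sum_lp_l(x_l-x_{l+1})}\,\di x.
\]
By Remark~\ref{fam}, applied in $\Sab(\R_+^{d(n-1)})$, the function $\Psi_f$ is continuous for $\im t_1\le\dots\le\im t_n$. It equals $\int\mathbf w_n(x+t)f(x)\,\di x$ when the inequalities are strict, and $w_n(f(\cdot-t))$ when $t$ is real.

Let $f$ be supported in $O_j$ and let $y\in Y_j$. The function $\lambda\mapsto\Psi_{f-f\circ\pi_j}(\lambda y)$ is analytic for $\im\lambda>0$ and continuous for $\im\lambda\ge0$. By Step~1 and continuity, for $\im\lambda>0$ it equals
\[
\int(\mathbf w_n-\mathbf w_n\circ\pi_j)(x+\lambda y)\,f(x)\,\di x.
\]
For real $\lambda$ it equals $(w_n-w_n\circ\pi_j)(f(\cdot-\lambda y))$, and $f(\cdot-\lambda y)$ is again supported in $O_j$. Such a function vanishes on the real axis if and only if it vanishes in the half-plane. This proves the claim.

\medskip
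\emph{Step 3: the existence of $s_n$ implies {\rm W4}.} Each connected component of $E_j$ contains a point $\iota x^*$ with $x^*\in\R^{dn}_{\ne}$, obtained by scaling the real time components to zero. Near $x^*$ and near $\pi_jx^*$, the real-analytic functions $s_n(x)$ and $\mathbf w_n(\iota x)$ agree for time-ordered $x$, hence for all $x$. By the symmetry of $s_n$, the difference $\mathbf w_n-\mathbf w_n\circ\pi_j$ vanishes at all points $\iota x$ near $\iota x^*$. It therefore vanishes in a complex neighborhood of $\iota x^*$, and so on the whole component. Now Step~2 gives W4.

\medskip
\emph{Step 4: {\rm W4} implies the existence of $s_n$.} Let $Q\subset\R^{dn}_{\ne}$ be the open set of configurations with at most one pair of equal times. For $x\in Q$, put $\sigma(x)=\mathbf w_n(\iota\pi x)$, where the permutation $\pi$ makes the times nondecreasing. If there are two such permutations, they give the same value by Step~2. The function $\sigma$ is continuous and symmetric. It is locally constant along rotation orbits, because $\iota$ turns rotations into complex Lorentz transformations.

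Suppose that no two of the vectors $x_l-x_m$, $l<m$, are parallel. The rotations $R$ with $Rx\notin Q$ then form a finite union of closed submanifolds of codimension two in $SO(d)$, which is empty if $d=2$. Its complement is connected. Hence $\sigma(Rx)=\sigma(x)$ whenever $x,Rx\in Q$, first for these generic $x$ and then, by continuity, for all $x$. For $x\in\R^{dn}_{\ne}$, set $s_n(x)=\sigma(Rx)$, where $R$ is any rotation making all times distinct. This function has the required properties.\qed

\end{document}
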